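# A short proof of exponential stability of the linear filter with a non-Gaussian prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Park proved that, in a detectable linear model, the optimal filter converges exponentially fast to the steady-state Kalman–Bucy filter in every $\chi^p$-divergence, for any prior satisfying a tail condition. Their proof goes through a gauge transformation and a uniqueness theory for the Zakai equation. We give a short proof using one Gaussian regression, Bayes' formula and the convexity of the exponential. It yields a stronger, pointwise bound with the optimal rate. We also show that their tail condition is necessary for every $p>1$.

## 1. Setting and results

### The model

Let $W,B$ be independent standard Brownian motions in $\mathbb R^d$ and $\mathbb R^k$, and let
$$
dX_t=FX_t\,dt+dW_t,\qquad dY_t=HX_t\,dt+dB_t,\qquad Y_0=0. \tag{1}
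$$
Observation noise with covariance $\Gamma\succ0$ reduces to (1) on replacing $(Y,H)$ by $(\Gamma^{-1/2}Y,\Gamma^{-1/2}H)$. We assume that $(F,H)$ is *detectable*: for some matrix $L$, all eigenvalues of $F-LH$ have negative real part.

Under $\mathbb P^\mu$, the initial state $X_0$ has law $\mu$ and is independent of $(W,B)$. We write $\mathbb P^x$ when $\mu=\delta_x$. The *filter* $\pi^\mu_t$ is the $\mathbb P^\mu$-conditional law of $X_t$ given $\mathcal Y_t=\sigma(Y_s:s\le t)$.

As in [NP], we take the version of the filter that is weakly continuous in $t$, and "almost surely" means outside one event that is null under *every* prior. For $S\succ0$, we write $|x|_S^2=x^TS^{-1}x$, and $\gamma_S$ is the density of $N(0,S)$.

We use two textbook facts, both of which are also used in [NP].

**(R) The Riccati equation** [Wo, LR]. The equation
$$
F\Sigma+\Sigma F^T+I=\Sigma H^TH\Sigma \tag{2}
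$$
has a unique solution $\Sigma\succ0$. With $K=\Sigma H^T$ and $A=F-KH$, the largest real part of an eigenvalue of $A$ is a negative number $-\alpha$.

**(K) The steady-state Kalman–Bucy filter** [KB, Ka]. Fix $q\in\mathbb R^d$, put $\nu=N(q,\Sigma)$, and define
$$
dm_t=Fm_t\,dt+K\,dV_t,\quad m_0=q,\qquad V_t=Y_t-\int_0^tHm_s\,ds .
$$
Under $\mathbb P^\nu$, the innovation $V$ is a standard Brownian motion generating $(\mathcal Y_t)$. The error $Z_t=X_t-m_t$ has law $N(0,\Sigma)$ and is independent of $\mathcal Y_t$. Thus $\pi^\nu_t=N(m_t,\Sigma)$.

A direct check of (K) is included at the end of Section 2.

Put $M=F+\Sigma^{-1}$. Rearranging (2) gives
$$
M\Sigma=-\Sigma A^T,\qquad M\Sigma+\Sigma M^T-KK^T=I. \tag{3}
$$
Define
$$
D_t=e^{-Mt}=\Sigma e^{A^Tt}\Sigma^{-1},\qquad Q_t=\int_0^tD_sD_s^T\,ds,\qquad Q=Q_\infty . \tag{4}
$$
The tail condition of [NP] is that, for some $\beta>1$,
$$
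N_\beta:=\int\exp\Big(\tfrac12|x-q|_\Sigma^2-\tfrac1{2\beta}|x-q|_Q^2\Big)\,\mu(dx)<\infty. \tag{5}
$$
In the notation of [NP], $\Sigma,Q,\alpha,q,\nu$ are $\Sigma_\phi,Q_\infty,\alpha_\phi,q_0,\mu_\phi$. Their quantity $(\gamma_{\beta Q_\infty}e^\phi\tau_{-q_0}\mu)(\mathbb R^d)$ equals $\det(2\pi\beta Q)^{-1/2}N_\beta$. The prior $\mu$ need not have a density or any moments. If (5) holds for one $q$, it holds for every $q$ with any smaller $\beta>1$.

### Results

**Theorem 1.** *Let $\mu$ satisfy (5), and let $\delta>0$. There are a deterministic time $T=T(F,H,\beta,\delta)$ and an almost surely finite $C$ such that, almost surely, for all $t\ge T$ the filter $\pi_t^\mu$ has a density with respect to $\pi_t^\nu$ satisfying*
$$
\left|\frac{d\pi_t^\mu}{d\pi_t^\nu}(m_t+z)-1\right|\le C\,N_\beta\,\|e^{At}\|\,e^{\delta|z|^2}\qquad\text{for all }z\in\mathbb R^d. \tag{6}
$$

**Corollary 2.** *Let $\mu$ satisfy (5), and let $1\le p<\infty$ and $\varepsilon>0$. There are almost surely finite $C,C_\varepsilon$ such that, almost surely, for all large $t$,*
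$$
\left(\int\Big|\frac{d\pi_t^\mu}{d\pi_t^\nu}-1\Big|^p d\pi_t^\nu\right)^{1/p}\le C N_\beta\|e^{At}\|\le C_\varepsilon N_\beta\, e^{-(\alpha-\varepsilon)t}. \tag{7}
$$
*If $\mu'$ also satisfies (5), then $\|\pi_t^\mu-\pi_t^{\mu'}\|_{TV}$ and $W_2(\pi_t^\mu,\pi_t^{\mu'})$ are almost surely $O(\|e^{At}\|)$. In particular, $\limsup_{t\to\infty} t^{-1}\log(\cdot)\le-\alpha$ for both distances.*

Corollary 2 contains the main theorem of [NP] (Theorem 4.6) and its Corollary 4.9. We read the "$\beta>0$" in that corollary as $\beta>1$, which is what its proof uses.

### Previous work and what is new

Explicit formulas for the linear filter with a non-Gaussian prior go back to Beneš and Karatzas [BK] and Makowski [Ma]. Ocone and Pardoux [OP] proved stability under detectability for priors with two moments. Their results concern bounded uniformly continuous test functions and the conditional mean, for which they found the exponent $\alpha$. Van Handel [vH] proved stability in the bounded Lipschitz norm for all priors under observability.

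Exponential stability in $\chi^p$, total variation and $W_2$ under detectability is due to Nguyen and Park [NP]. Theirs is the only earlier proof that I know of.

The main contribution here is the proof in Section 2, which is compared with theirs in Section 3. It also gives three improvements:

- the pointwise bound (6);
- the rate $\|e^{At}\|$, with no loss of $\varepsilon$;
- a deterministic waiting time $T$.

Section 4, which is not needed for these results, shows that the rate is optimal and that (5) is necessary when $p>1$.

The ingredients are classical. Expressing the ratio of two filters through the law of $X_0$ given $X_t$ and $\mathcal Y_t$ is the intrinsic method of [COC, BCL, CLvH]. Computing a smoother by regression on the innovations is due to Kailath and Frost [KF]. The martingale $\mathbb E[X_0\mid\mathcal Y_t]$ is used to study stability in [OP, RAV].

## 2. The proof

Subtract $e^{Ft}q$ from $X_t$ and $\int_0^tHe^{Fs}q\,ds$ from $Y_t$. This preserves (1) and $\mathcal Y_t$, and it translates all filters by the same vector. So we may assume $q=0$ and $\nu=N(0,\Sigma)$.

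### Step 1. Regress the initial state on the present state and the observations

Put
$$
a_t=\int_0^tD_sK\,dV_s,
$$
defined pathwise by integration by parts. It is $\mathcal Y_t$-measurable.

**Claim.** *Under $\mathbb P^\nu$, the law of $X_0$ given $X_t$ and $\mathcal Y_t$ is $N(a_t+D_tZ_t,\,Q_t)$. Moreover, $\sup_t|a_t|<\infty$ almost surely.*

By the definitions,
$$
dZ_t=AZ_t\,dt+dW_t-K\,dB_t,\qquad dV_t=HZ_t\,dt+dB_t,\qquad Z_0=X_0. \tag{8}
$$
Under $\mathbb P^\nu$ these processes are centered and jointly Gaussian. By (8) and (4),
$$
\mathbb E^\nu[X_0Z_s^T]=\Sigma e^{A^Ts}=D_s\Sigma,\qquad \mathbb E^\nu[X_0V_s^T]=\int_0^sD_rK\,dr .
$$
By (K), the vector $a_t+D_tZ_t$ has the same covariances as $X_0$ with $Z_t$ and with each $V_s$, $s\le t$. So the residual $X_0-a_t-D_tZ_t$ is uncorrelated with these variables, and hence independent of $(X_t,\mathcal Y_t)$. Its covariance is
$$
\Sigma-D_t\Sigma D_t^T-\int_0^tD_sKK^TD_s^T\,ds
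=\int_0^tD_s\big(M\Sigma+\Sigma M^T-KK^T\big)D_s^T\,ds=Q_t, \tag{9}
$$
by (3). This proves the first assertion.

Under $\mathbb P^\nu$, the process $a$ is a continuous $L^2$-bounded martingale, so its paths are bounded with probability one. By (8),
$$
a_t=\Big(\int_0^tD_sKHe^{As}\,ds\Big)X_0+\text{a function of }(W,B),
$$
and the matrix here is bounded in $t$. Thus the event $\{\sup_t|a_t|<\infty\}$ depends only on $(W,B)$. It therefore has probability one under every prior.

### Step 2. Apply Bayes' formula

In this step $\mu$ is any prior and $t>0$ is fixed. Define
$$
g_t(z)=\int\exp\Big(\tfrac12|x|_\Sigma^2-\tfrac12|x-a_t-D_tz|_{Q_t}^2\Big)\mu(dx),\qquad \bar g_t=\int g_t\,d\nu. \tag{10}
$$

Let $\Psi\ge0$ be a bounded continuous function of $(X_t,Y|_{[0,t]})$. For bounded measurable $f$, compute $\mathbb E^\nu[f(X_0)\Psi]$ once by conditioning on $X_0$ and once by the Claim. Comparing the results gives
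$$
\gamma_\Sigma(x)\,\mathbb E^x[\Psi]=\mathbb E^\nu\big[\gamma_{Q_t}(x-a_t-D_tZ_t)\,\Psi\big]
$$
for almost every $x$. Both sides are continuous in $x$ by bounded convergence, since $(X,Y)$ is affine in $X_0$ for fixed noise. So the identity holds for every $x$.

Divide by $\gamma_\Sigma(x)$ and integrate against $\mu$. This shows that, on the $\sigma$-field generated by $X_t$ and $\mathcal Y_t$, the measure $\mathbb P^\mu$ has density $\mathrm{const}\cdot g_t(Z_t)$ with respect to $\mathbb P^\nu$.

Under $\mathbb P^\nu$, the error $Z_t$ has law $\nu$ and is independent of $\mathcal Y_t$. Bayes' formula therefore gives, for bounded continuous $\psi$,
$$
\pi_t^\mu(\psi)=\int\psi(m_t+z)\,\frac{g_t(z)}{\bar g_t}\,\nu(dz),
\qquad\text{that is,}\qquad
\frac{d\pi_t^\mu}{d\pi_t^\nu}(m_t+z)=\frac{g_t(z)}{\bar g_t}. \tag{11}
$$
Since $g_t>0$ whatever the prior, all priors have the same null sets in $\mathcal Y_t$. Thus (11) holds almost surely in our sense.

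### Step 3. Show that $g_t$ is nearly constant

Decreasing $\delta$ only strengthens (6). So assume that $2\delta\|\Sigma\|<1$ and $2\delta\|Q\|<1-1/\beta$. Put
$$
\theta_t=\|Q_1^{-1}\|\,\|D_t\|/\delta .
$$
By (4), $\theta_t=O(\|e^{At}\|)$. Choose $T\ge1$ such that $\|D_t\|\le1$ and $\theta_t\le1$ for all $t\ge T$.

Fix a path on which $a$ is bounded, and let $t\ge T$, so that $Q_1\preceq Q_t\preceq Q$. Below, $C$ denotes finite constants independent of $t,x,z$.

Write $y=x-a_t$. Moving from $0$ to $z$ multiplies the integrand in (10) by $e^u$, where
$$
u=y^TQ_t^{-1}D_tz-\tfrac12|D_tz|_{Q_t}^2,\qquad |u|\le\theta_t\,\delta\,(|y|^2+|z|^2).
$$
By convexity, $e^{\theta s}-1\le\theta e^s$ for $s\geq 0$ and $0\le\theta\le1$. Hence
$$
|e^u-1|\le e^{|u|}-1\le\theta_t\,e^{\delta|y|^2+\delta|z|^2}. \tag{12}
$$
The quadratic form $\delta|x|^2-\frac12(1-\frac1\beta)|x|_Q^2$ is negative definite, and $x-y=a_t$ is bounded. Therefore
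$$
\delta|y|^2-\tfrac12|y|_{Q_t}^2\le\delta|y|^2-\tfrac12|y|_Q^2\le C-\tfrac1{2\beta}|x|_Q^2. \tag{13}
$$
Inserting (12) and (13) into (10) shows that $g_t(0)<\infty$ and
$$
|g_t(z)-g_t(0)|\le CN_\beta\,\theta_t\,e^{\delta|z|^2}.
$$
Integrating against $\nu$ gives $|\bar g_t-g_t(0)|\le CN_\beta\theta_t$. Also, directly from (10),
$$
\bar g_t\ge\iint e^{-C(1+|x|^2+|z|^2)}\,\mu(dx)\,\nu(dz)>0,
$$
and this lower bound does not depend on $t$. Together these estimates give
$$
\Big|\frac{g_t(z)}{\bar g_t}-1\Big|\le CN_\beta\,\|e^{At}\|\,e^{\delta|z|^2}.
$$
By (11), this is (6).

Finally, one null set suffices for all times. Almost surely, (11) holds for all rational $t>0$. For $t\ge T$, the bound on $u$ and (13) show that the integrand in (10) is at most
$$
C\exp\big(\delta|z|^2+\tfrac12|x|_\Sigma^2-\tfrac1{2\beta}|x|_Q^2\big),
$$
which is $\mu\otimes\nu$-integrable. By dominated convergence, the integral in (11) is continuous in $t\ge T$. So (11) holds for all $t\ge T$ at once. This proves Theorem 1. ∎

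### Proof of Corollary 2

Choose $\delta$ with $2p\delta\|\Sigma\|<1$. Integrating the $p$-th power of (6) against $N(0,\Sigma)$ gives the first inequality in (7). The second is the standard bound $\|e^{At}\|=O(e^{-(\alpha-\varepsilon)t})$.

The case $p=1$ bounds $\|\pi_t^\mu-\pi_t^\nu\|_{TV}$. For $W_2$ we use, as [NP] do, Talagrand's inequality [Ta]. It states that $W_2^2(\rho,\gamma)\le2\|\Sigma\|\,\mathrm{KL}(\rho\,\|\,\gamma)$ for $\gamma=N(m,\Sigma)$ and every probability measure $\rho$. Since $\mathrm{KL}\le\chi^2$, the case $p=2$ bounds $W_2(\pi_t^\mu,\pi_t^\nu)$. The triangle inequality through $\pi_t^\nu$ finishes the proof. ∎

**Remark (a direct check of (K)).** Equation (2) can be written as $A\Sigma+\Sigma A^T+I+KK^T=0$. So, under $\mathbb P^\nu$, the process $Z$ in (8) has constant covariance $\Sigma$.

By Itô's product rule, $G_t=\mathbb E^\nu[Z_tV_t^T]$ solves $\dot G=AG+\Sigma H^T-K=AG$ with $G_0=0$. Hence $\mathbb E^\nu[Z_tV_s^T]=e^{A(t-s)}G_s=0$ for $s\le t$, and then (8) gives $\mathbb E^\nu[V_tV_s^T]=sI$. Lastly, $V$ and $Y$ determine each other because $dm=Fm\,dt+K\,dV=Am\,dt+K\,dY$. Since everything is jointly Gaussian, (K) follows.

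## 3. Comparison with the proof of Nguyen and Park

Formula (11) is equivalent to the representation used in [NP], and $a_t$ is their process $S_t$. The simplification is in both deriving the formula and estimating it.

**Deriving the formula.** The route in [NP] has three parts.

1. The unnormalized filter is shown to be a classical solution of the Zakai equation, using Girsanov's theorem and the Beneš–Karatzas formula (Lemma 3.1 and the appendix).
2. A second solution is built by a stochastic gauge transformation of a subprobability solution of a Fokker–Planck equation (Proposition 2.5 and Theorem 3.5).
3. The two solutions are identified using an $h$-transform, an analysis of initial traces and Aronson's uniqueness theorem (Lemmas 3.2 and 3.4 and Theorem 3.5).

Steps 1 and 2 replace all three by the covariance computation (9) and Bayes' formula. No partial differential equation appears.

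**Estimating it.** Nguyen and Park compare $g_t(z)$ with its limit as $t\to\infty$. This requires convergence rates for $Q_t$ and $a_t$, the latter obtained by Borel–Cantelli arguments (Lemma 4.3). It also requires separate estimates for perturbing the mean and the covariance of a Gaussian convolution (Lemma 4.5).

Step 3 compares $g_t(z)$ with $g_t(0)$ at the same time $t$. Then $a_t$ only needs to be bounded, and the single inequality (12) supplies the rate.

The results of [NP] on the Zakai equation itself are of independent interest, and we do not reprove them.

## 4. Sharpness

**The rate is optimal.** The prior $\mu=N(q+v,\Sigma)$ satisfies (5), and (K) gives $\pi_t^\mu=N(m_t+e^{At}v,\Sigma)$. Its total variation distance from $\pi_t^\nu$ is therefore of order $|e^{At}v|$. Since $\|e^{At}\|\le\sum_i|e^{At}e_i|$, this distance is not $o(\|e^{At}\|)$ for at least one coordinate vector $v=e_i$.

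**The tail condition is necessary.** Nguyen and Park write that they believe such an assumption is necessary "in some form". It is necessary in exactly the form they chose.

**Proposition 3.** *Let $\mu$ be any prior. Suppose that, for some $t>0$ and $p>1$, we have $d\pi_t^\mu/d\pi_t^\nu\in L^p(\pi_t^\nu)$ with positive probability. Then (5) holds for some $\beta>1$.*

*Proof.* Take $q=0$, and put $O_t=\int_0^te^{A^Ts}H^THe^{As}\,ds$. By (4), identity (9) reads
$$
Q_t=\Sigma-D_te^{At}\Sigma-\Sigma O_t\Sigma. \tag{14}
$$
Letting time tend to infinity gives $Q=\Sigma-\Sigma O_\infty\Sigma$. Hence
$$
J:=Q^{-1}-\Sigma^{-1}=Q^{-1}\Sigma O_\infty
$$
is positive semidefinite. If $Jx=0$, then $O_tx=0$, because $0\preceq O_t\preceq O_\infty$. In that case (14) gives $x-D_te^{At}x=Q_t\Sigma^{-1}x$, and so
$$
|x-D_te^{At}x|_{Q_t}^2=x^T\Sigma^{-1}(x-D_te^{At}x)=|x|_\Sigma^2-|e^{At}x|_\Sigma^2 . \tag{15}
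$$

Fix a path on which (11) holds and $g_t\in L^p(\nu)$. By Hölder's inequality, $\int e^{\delta|z|^2}g_t(z)\,\nu(dz)<\infty$ for some $\delta>0$. Expand this using (10) and substitute $z=e^{At}x+v$. By Tonelli's theorem, the integral over $x$ is finite for some $v$. Thus $\int e^{R+\ell}\,d\mu<\infty$, where $\ell$ is affine and
$$
R(x)=\delta|e^{At}x|^2+\tfrac12\Big(|x|_\Sigma^2-|e^{At}x|_\Sigma^2-|x-D_te^{At}x|_{Q_t}^2\Big).
$$

By (15), the quadratic form $R$ is positive on $\ker J\setminus\{0\}$. Compactness of the unit sphere gives $\eta>0$ such that
$$
\max\{R(x),\tfrac12x^TJx\}\ge2\eta|x|^2\qquad\text{for all }x.
$$
Considering which term attains the maximum, we obtain
$$
\eta|x|^2-\tfrac12x^TJx\le\max\{0,\,R(x)-\eta|x|^2\}\le\max\{0,\,R(x)+\ell(x)+C\}.
$$
So $\exp(\eta|x|^2-\frac12x^TJx)$ is $\mu$-integrable. The exponent in (5) equals $\frac12(1-\frac1\beta)|x|_Q^2-\frac12x^TJx$. Hence (5) holds for all $\beta>1$ close enough to $1$. ∎
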